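\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Milnor's invariants and short words in the lower central series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nontrivial word of length $\ell$ in a free group is known to have a nonzero Milnor number, or Magnus coefficient, of length between $1$ and $\ell$. We show that the upper limit can be lowered to $O(\ell/(\log \ell)^{\kappa})$ for some $\kappa>0$. Thus the length of the shortest nontrivial element in the $n$th term of the lower central series grows faster than any linear function of $n$.
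\end{abstract}

\maketitle

\section{Introduction}

Milnor's isotopy invariants \cite{milnor} measure how deep the longitudes of a link lie in the lower central series of its group. In the simplest case, one component reads a word $w$ in the free group $F=\langle x,y\rangle$ as it winds around a two component unlink. The Milnor numbers in question are then the coefficients of the Magnus expansion of $w$, and the first nonzero one has length $n$ exactly when $w$ lies in $\gamma_nF$ but not in $\gamma_{n+1}F$.

Let $\alpha(n)$ be the length of the shortest nontrivial element of $\gamma_nF$. Fox \cite{fox} showed that $\alpha(n)\geq n/2$, and Malestein and Putman \cite{mp} improved this to $\alpha(n)\geq n$. Iterated commutators give $\alpha(n)=O(n^2)$. Elkasapy and Thom \cite{et} found much shorter words, and the best upper bound we know is Elkasapy's $O(n^{1.4404\ldots})$ \cite{elk}. These words have been used to construct almost laws for compact groups \cite{et} and to speed up the Solovay--Kitaev algorithm \cite{kup}.

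To our knowledge, the lower bound has remained linear. Could there be nontrivial words of length $O(n)$ in $\gamma_nF$ for arbitrarily large $n$? We prove that there are not.

\medskip

\textbf{Theorem \ref{mainthm}} \emph{For every $n\geq1$ we have $\alpha(n)\geq \frac13\, n\,(\log_2 n)^{1/1250}$.}

\medskip

We have made no effort to optimize the power of the logarithm. The theorem rules out linear growth, but it does not determine the order of growth of $\alpha$.

With only two generators available, the Milnor numbers involved have highly repeated indices. Fleming and Yasuhara \cite{fy} studied such numbers by passing to parallel copies of the components, following Milnor, and then applying the pigeonhole principle to the leaves of a clasper. Both steps have loose analogues here. Parallel copies allow us to multiply Milnor numbers, and the products let us discard all of a word except for a family of strands that short invariants cannot tell apart. The pigeonhole principle then finds two of these strands close together, and hence a shorter word deep in the lower central series. Used directly, this only recovers a linear bound. The work lies in gaining a constant factor, so that the argument can be iterated.

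Finding short cycles in the image of a word in a quotient group is also the basis of the lower bound for the derived series in \cite{et}, which is the closest argument we know.

\section{Depth and word length}

Write $\gamma_n=\gamma_nF$, with $\gamma_1=F$, and let $|g|$ be the length of the reduced word for $g$. The Magnus expansion $M\colon \Q F\to\Q\langle\langle X,Y\rangle\rangle$ is the ring homomorphism with $M(x)=1+X$ and $M(y)=1+Y$. The \emph{Milnor number} $\mu_g(I)$ is the coefficient of the monomial $I$ in $M(g)$. The \emph{order} $\ord\nu$ of $\nu\in\Q F$ is the lowest degree appearing in $M(\nu)$, and the \emph{depth} of $g\in F$ is $d(g)=\ord(g-1)$.

By Magnus's theorem \cite[Chapter 5]{mks}, $g\in\gamma_n$ if and only if $d(g)\geq n$. Depth is unchanged by conjugation and by taking nonzero powers. Also $d(g)\leq|g|$ for $g\neq1$. Indeed, if $g$ has $k$ syllables, then the corresponding alternating monomial of degree $k$ has the product of the exponents as its coefficient.

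A \emph{polynomial of degree at most $a$} is a rational linear combination of the functions $g\mapsto\mu_g(I)$ with $|I|\leq a$. For $\nu=\sum c_g\,g$ put
$$\nu(P)=\sum c_gP(g)\in\Q,\qquad P\nu=\sum c_gP(g)\,g\in\Q F.$$
Then $\ord\nu$ is the least degree of a polynomial with $\nu(P)\neq0$. We call $g$ and $g'$ \emph{$a$-equivalent} if all polynomials of degree at most $a$ agree on them, that is, if $g^{-1}g'\in\gamma_{a+1}$. The equivalence classes are called \emph{$a$-classes}.

Part (i) of the following lemma goes back to Chen, Fox and Lyndon \cite{cfl}.

\begin{lemma}\label{product}
\begin{enumerate}
\item[(i)] A product of polynomials of degrees at most $a$ and $b$ is a polynomial of degree at most $a+b$.
\item[(ii)] $\ord(P\nu)\geq\ord\nu-\deg P$.
\item[(iii)] Given $k$ distinct $a$-classes, there is a polynomial of degree at most $(k-1)a$ that equals $1$ on any chosen one and $0$ on the others.
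\end{enumerate}
\end{lemma}

\begin{proof}
Take two parallel copies of each generator, replacing $x$ by $x_1x_2$ and $y$ by $y_1y_2$. Expand the doubled word, and let $X_1,Y_1$ commute with $X_2,Y_2$. The result is the product of a copy of $M(g)$ in the first variables and a copy in the second, so its coefficients are the products $\mu_g(I)\mu_g(J)$. It is also obtained from $M(g)$ by substituting $X_1+X_2+X_1X_2$ for $X$, and likewise for $Y$. This substitution does not lower degrees. Hence $\mu_g(I)\mu_g(J)$ is a combination, independent of $g$, of the $\mu_g(K)$ with $|K|\leq|I|+|J|$.

Part (ii) follows since $(P\nu)(Q)=\nu(PQ)$. For (iii), multiply $k-1$ polynomials of degree at most $a$, each equal to $1$ on the chosen class and $0$ on one of the others.
\end{proof}

Let $w$ be a cyclically reduced word of length $\ell\geq1$. Let $g_0=1,g_1,\ldots,g_\ell=w$ be its prefixes, and define $g_i$ for all $i\in\Z$ by $g_{i+\ell}=wg_i$. These are the vertices of a line in the Cayley tree, the \emph{axis} of $w$. A \emph{bundle of level $m$} is a sum $\sum_{i\in C}\pm g_i$, where $C\subset\{0,\ldots,\ell-1\}$ is nonempty and the $g_i$ with $i\in C$ are all $m$-equivalent. One may think of it as a family of oriented strands that look parallel to all invariants of length at most $m$.

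Finally, set $\delta=1/300$ and
$$\rho(m)=\sup\{d(g)/|g| : g\neq1,\ d(g)>m\}\leq1.$$

\begin{theorem}\label{mainthm}
For every $n\geq1$ we have $\alpha(n)\geq \frac13\, n\,(\log_2 n)^{1/1250}$.
\end{theorem}

\begin{proof}
We first show that for $m\geq2^{10}$,
\begin{equation}\label{rec}
\rho(m^{60})\leq(1-\delta)\rho(m)+5/m.
\end{equation}
Let $w\neq1$ have length $\ell$ and depth $n>m^{60}$. Passing to a conjugate or a root preserves depth, so in bounding $n/\ell$ we may assume that $w$ is cyclically reduced and not a proper power. We may also assume $n>\rho(m)\ell/2$. By Proposition \ref{extract}, some bundle of level $m$ has order at least $n-5\ell/m$. By Proposition \ref{gain}, its order is at most $(1-\delta)\rho(m)\ell$. This proves \eqref{rec}.

Let $m_0=2^{10}$ and $m_{j+1}=m_j^{60}$. Since $\sum_j 5\,m_j^{-1}(1-\delta)^{-j-1}<1$, iterating \eqref{rec} gives $\rho(m_j)\leq2(1-\delta)^j$. Put $\kappa=1/1250$, so that $1-\delta\leq60^{-\kappa}$. If $m_j<n\leq m_{j+1}$, then $\log_2n\leq600\cdot60^j$, and
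$$\rho(m_j)\leq2\,(600/\log_2n)^{\kappa}\leq3\,(\log_2n)^{-\kappa}.$$
A nontrivial element of $\gamma_n$ has length at least $n/\rho(m_j)$, which gives the theorem. For $n\leq m_0$ it follows from $\alpha(n)\geq n$.
\end{proof}

We prove Proposition \ref{gain} now, and Proposition \ref{extract} in the next section.

\begin{prop}\label{gain}
Let $w$ be cyclically reduced and not a proper power, of length $\ell$ and depth $n>m$. Put $\rho=\rho(m)$ and suppose that $n>\rho\ell/2$. Then every bundle of level $m$ has order at most $(1-\delta)\rho\ell$.
\end{prop}

\begin{proof}
We identify a bundle with its signed set of positions $C$. Nonempty subsets of $C$ are again bundles. Write $s=|C|$, and let $o(C)$ be the order of the bundle divided by $\rho\ell$. If $s=1$, then $o(C)=0$.

Suppose $s\geq2$. Choose a polynomial $t$ of least possible degree $j$ that is not constant on $\{g_i: i\in C\}$, and put $\lambda(C)=j/(\rho\ell)$. Note that $j>m$. The points of $C$ cut the cyclic word $w$ into $s$ \emph{arcs}. Each arc is a nontrivial reduced word in $\gamma_{\min(j,n)}$, so $\min(j,n)$ is at most $\rho$ times its length. The shortest arc has length at most $\ell/s\leq\ell/2$, and therefore $j<n$. Thus
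\begin{equation}\label{arcs}
\text{each arc lies in $\gamma_j$ and has length at least $\lambda(C)\ell$, and }\lambda(C)\leq1/s.
\end{equation}

The values of $t$ divide $C$ into $k\geq2$ \emph{parts}. Multiplying by a polynomial of degree $k-1$ in $t$ singles out any part $C'$, so Lemma \ref{product} gives
\begin{equation}\label{split}
o(C)\leq(k-1)\lambda(C)+o(C').
\end{equation}
The smallest part has at most $s/k$ points, so by induction
\begin{equation}\label{basic}
o(C)\leq1-1/s.
\end{equation}

Next we claim that
\begin{equation}\label{newton}
\text{if the signs in some part have nonzero sum, then }o(C)\leq1/2.
\end{equation}
If the signs in $C$ have nonzero sum, then $o(C)=0$. Otherwise, the values of $t$ at the positive and at the negative points are two different multisets of $s/2$ rational numbers. By Newton's identities, they have different $e$th power sums for some $e\leq s/2$. The bundle is then nonzero on $t^e$, so $o(C)\leq s\lambda(C)/2\leq1/2$.

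By \eqref{basic}, it now suffices to prove that $o(C)\leq1-1/s-\delta$ whenever $s\geq5$. Let $C$ be a counterexample with $s$ minimal. By \eqref{newton}, all parts have even size, so $s\geq6$. Let $b$ be the size of the smallest part. If $b\geq5$, then \eqref{split} and minimality give a contradiction. Hence $b$ is $2$ or $4$, and $k\leq s/b$.

Applying \eqref{split} and \eqref{basic} to a part of size $b$ gives
$$(k-1)\lambda(C)>1/b-1/s-\delta.$$
This has two consequences. First, $\lambda(C)\leq1/s$ implies $s-bk<4\delta s$. A part of size $c>b$ has $c\leq3(c-b)$, so fewer than $12\delta s$ points lie in parts of size greater than $b$. Second, $k\leq s/b$ and $1/b-1/s\geq1/8$ imply $\lambda(C)>(1-8\delta)/s$. By \eqref{arcs}, any $e$ of the arcs therefore have total length at most $(e/s+8\delta)\ell$.

By \eqref{split}, each part $C'$ of size $b$ has $o(C')>1-1/b-\delta$. If $b=4$, then \eqref{newton} shows that $C'$ has two parts of size two, and \eqref{split} shows that each has $o>1/2-\delta$. In both cases, then, the parts of size $b$ are divided into disjoint pairs with $o>1/2-\delta$. The two points of such a pair have opposite signs, so $o=\lambda$ for the pair. By \eqref{arcs}, there is an integer $J>\max(m,(1/2-\delta)\rho\ell)$ such that both arcs of every pair lie in $\gamma_J$, and both are longer than $(1/2-\delta)\ell$.

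Extend the set of paired positions periodically to $\Z$. For a paired position $i$, let $i'$ be the position of its partner in the interval $(i,i+\ell)$. Then $|i'-i-\ell/2|<\delta\ell$, and $h_i=g_{i'}g_i^{-1}$ lies in $\gamma_J$.

If $i<l$ are consecutive paired positions, they are separated by at most $1+12\delta s$ arcs of $C$. Hence $l-i\leq(1/6+20\delta)\ell$. The element $h_i^{-1}h_l\in\gamma_J$ is conjugate to $(g_{i'}^{-1}g_{l'})(g_l^{-1}g_i)$, whose length is at most
$$2(l-i)+2\delta\ell\leq(1/3+42\delta)\ell<(1/2-\delta)\ell<J/\rho.$$
By the definition of $\rho$, this element is trivial.

So all the $h_i$ are equal. Since $h_{i+\ell}=wh_iw^{-1}$, their common value commutes with $w$. As $w$ is not a proper power, it is a power of $w$. This forces $\ell$ to divide $i'-i$, a contradiction.
\end{proof}

\begin{example}
It is essential to work in characteristic zero. Modulo a prime $p$, the expansion of $x^{p^k}$ is $1+X^{p^k}$. Hence $[x^{p^k},y^{p^k}]$ has length $4p^k$, while all its Milnor numbers of positive length less than $2p^k$ are divisible by $p$. So Theorem \ref{mainthm} fails for Milnor numbers modulo $p$, even among words that are not proper powers.
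\end{example}

\section{Further results}

It remains to produce a bundle of high level without losing much order. This is easy if the axis meets few $m$-classes, or if polynomials of low degree span a large space of functions on it. We will see that in the remaining case the axis contains a very long periodic stretch, which can be handled by finite differences.

\begin{prop}\label{extract}
Let $m\geq2^{10}$, and let $w$ be cyclically reduced, of length $\ell$ and depth $n\geq m^{60}$. Then there is a bundle of level $m$ and order at least $n-5\ell/m$.
\end{prop}

\begin{proof}
Note that $\ell\geq n\geq m^{60}$. Let $A=\{g_i: i\in\Z\}$ be the axis. For a reduced word $v$, let
$$A_v=\{g\in A: gv\in A\}$$
be the set of vertices from which the axis reads $v$, in either direction. Each vertex lies in exactly two of the four sets $A_z$ with $z\in\{x^{\pm1},y^{\pm1}\}$, and $A_{z^{-1}}=A_zz$.

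For $g\in A_z$, let $\varepsilon_z(g)$ be $+1$ if $gz$ follows $g$ on the axis, and $-1$ if it precedes $g$. Let $\nu_z=\sum\varepsilon_z(g)\,g$, summed over representatives of $A_z$ modulo left multiplication by powers of $w$. A change of representatives alters $\nu_z$ by an element of order at least $n$. Such changes do not affect any estimate below, and we make them freely.

For suitable representatives, $\nu_x$ and $\nu_y$ are the Fox derivatives of $w$. That is, $w-1=\nu_x(x-1)+\nu_y(y-1)$, and moreover $\nu_{z^{-1}}=-\nu_zz$. It follows that
$$\ord\nu_z\geq n-1\quad\text{for each of the four letters } z.$$

Let $T_a$ be the quotient of $\Q\langle\langle X,Y\rangle\rangle$ by the terms of degree greater than $a$. Polynomials of degree at most $a$ correspond to linear functionals on $T_a$, and right multiplication by an element of $F$ is a linear automorphism of $T_a$. For $B\subset F$, let $\spn{B}_a$ be the span of the image of $B$ in $T_a$, and put $h(a)=\dim\spn{A}_a$. For $a<n$, the image of $A$ has at most $\ell$ points. We will use the constants
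$$b=m^5,\qquad N=m^4,\qquad q=16m^2,\qquad \sigma=m^{10}.$$

\medskip
\noindent\emph{Step 1. Two easy cases.}
Suppose that $A$ meets at most $\ell/m^2$ of the $m$-classes. By Lemma \ref{product}, we can restrict $\nu_x$ to one class while losing at most $\ell/m$ in order. This gives the required bundle.

Suppose next that $h(2b)\geq2bm$. Since every vertex lies in two of the $A_z$, we have $\dim\spn{A_z}_{2b}\geq bm$ for $z=x$ or $z=y$. Let $Z$ be the image of $A_z$ in $T_{2b}$. Its elements have constant term $1$, so no two are proportional. Remove from $Z$ disjoint bases $B_1,\ldots,B_e$ of $\spn{A_z}_{2b}$ until the remainder no longer spans. Then $e\leq\ell/(bm)$.

Choose $\zeta\in Z$ outside the span of the remainder, and a linear functional that vanishes on the remainder but not at $\zeta$. If $\zeta\in B_i$, the corresponding coordinate vanishes on $B_i\setminus\{\zeta\}$. If $\zeta\notin B_i$, then $\zeta$ has two nonzero coordinates in this basis, and the product of these coordinates vanishes on $B_i$. Multiplying all these functions, we obtain a polynomial $P$ that is nonzero at $\zeta$ and zero on the rest of $Z$, with
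$$\deg P\leq 2b(2e+1)\leq4\ell/m+2b.$$
Then $P\nu_z$ is a nonzero multiple of a bundle of level $2b\geq m$, and its order is at least $n-5\ell/m$.

From now on we assume that $A$ meets more than $\ell/m^2$ of the $m$-classes, and that $h(2b)<2bm$. Fix $a$ with $b\leq a<2b$ and $h(a+1)-h(a)<2m$. We write $\spn{B}$ for $\spn{B}_a$.

\medskip
\noindent\emph{Step 2. Different continuations are nearly independent.}
The map $T_a\oplus T_a\to T_{a+1}$ given by $(\xi,\eta)\mapsto\xi X+\eta Y$ is injective. It carries $\spn{A_x}\oplus\spn{A_y}$ into $\spn{A}_{a+1}$. Hence
\begin{equation}\label{count}
\sum_z\dim\spn{A_z}\leq2h(a+1)<2h(a)+4m.
\end{equation}

Let $z_0,z_1,z_2,z_3$ be the four letters in any order, and put
$$E=\spn{A_{z_0}}\cap\spn{A_{z_1}}\cap\bigl(\spn{A_{z_2}}+\spn{A_{z_3}}\bigr).$$
Choose $B\subset A$ mapping bijectively to a basis of $\spn{A}/E$, and let $n_i=|B\cap A_{z_i}|$. Then $\sum n_i=2(h(a)-\dim E)$. For $i=0,1$ we have $\dim\spn{A_{z_i}}\geq\dim E+n_i$.

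The sum of $\spn{A_{z_2}}$ and $\spn{A_{z_3}}$ has dimension at least $\dim E+|B\cap(A_{z_2}\cup A_{z_3})|$, and their intersection has dimension at least $|B\cap A_{z_2}\cap A_{z_3}|$. So their dimensions add to at least $\dim E+n_2+n_3$. Comparing with \eqref{count}, we find $\dim E<4m$.

Now let $v$ be a reduced word of length $k\geq1$ with first letter $z$. We claim that
\begin{equation}\label{context}
\dim\bigl(\spn{A_v}\cap\spn{A_z\setminus A_v}\bigr)\leq4mk.
\end{equation}
Let $v_j$ be the prefix of length $j$, and set $W_j=\spn{A_{v_j}}$ and $O_j=\spn{A_{v_j}\setminus A_{v_{j+1}}}$. For $1\leq j<k$, take $z_0$ to be the inverse of the $j$th letter of $v$, and $z_1$ to be the next letter. Right multiplication by $v_j$ carries $W_{j+1}\cap O_j$ into the space $E$ above. Since $W_j=W_{j+1}+O_j$, this gives
$$\dim W_j\geq\dim W_{j+1}+\dim O_j-4m.$$
Sum over $j$. As $\sum O_j=\spn{A_z\setminus A_v}$ and $W_1=W_k+\sum O_j$, we obtain \eqref{context}.

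\medskip
\noindent\emph{Step 3. The axis is periodic away from a few classes.}
Call a reduced word $v$ \emph{popular} if $A_v$ meets at least $N$ of the $m$-classes. The empty word is popular, and so is every subword of a popular word. Since $Nm\leq a$, Lemma \ref{product}(iii) shows that $\dim\spn{A_v}\geq N$ when $v$ is popular.

Let $v$ be popular, with first letter $z$ and length $k\leq8q$. Consider the functions on $A_z$ given by polynomials of degree at most $a$. By \eqref{context}, those supported on $A_v$ form a space of dimension at least $N-4mk\geq N/2$. The sets $A_v$ with given $z$ and $k$ are disjoint, and $\dim\spn{A_z}<2bm$. So fewer than $4bm/N=4m^2$ such words are popular. Hence \emph{there are at most $q$ popular words of each length $k\leq8q$.}

Call $g_i$ \emph{regular} if the word read from $g_{i-4q}$ to $g_{i+4q}$ is popular. If $g_i$ is irregular, grow this segment from $g_i$ one letter at a time, alternately to the right and to the left, and stop at the first word that is not popular. There are at most $8q\cdot4q$ possibilities for that word, and its length determines the place of $g_i$ in it. Each possibility starts in fewer than $N$ classes. So \emph{the irregular vertices meet at most $32q^2N\leq\sigma$ of the $m$-classes.}

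If $g_i$ is regular, then the segment from $g_{i-3q}$ to $g_{i+3q}$ has a period at most $q$. This is the argument of Morse and Hedlund \cite{mh}, which we recall. In the popular word of length $8q$ centered at $g_i$, let $p(j)$ count the distinct subwords of length $j$ starting at the first $7q$ letters. Then $1=p(0)\leq p(1)\leq\cdots\leq p(q)\leq q$, so $p(j+1)=p(j)$ for some $j<q$. Over these starting points, each subword of length $j+1$ therefore determines the next one. There are at most $q$ such subwords, so a repetition occurs among the first $q+1$. Thus the letters in places $q+1$ to $7q$ are periodic, with period at most $q$.

The regular vertices meet at least $\ell/(2m^2)$ of the $m$-classes, and at most $q$ words of length $2q$ are read forward from them. So one of these words, $v$, has the property that $A_v$ meets at least $\ell/(2m^2q)$ classes. Let $u$ be the prefix of $v$ whose length is the least period of $v$. Then $|u|\leq q$. Let $z$ be the first letter of $v$.

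Divide $A_v$ into maximal \emph{progressions} $g,gu,\ldots,gu^e$. These are finite. Otherwise a ray of the axis would read $u$ repeatedly, so $u^\ell$ would be a nonzero power of a conjugate of $w$, contradicting $d(u)\leq q<n$. The sign $\varepsilon_z$ is constant on each progression. Powers of $w$ permute the progressions freely, so we may choose the representatives in $\nu_z$ to consist of whole progressions, together with points of $A_z\setminus A_v$.

Both ends of each progression are irregular. To see this, suppose that $g\in A_v$ is regular. The segment of radius $3q$ about $g$ contains $v$ and has a period $p\leq q$. By the theorem of Fine and Wilf \cite{fw}, a word of length at least $p+p'$ with periods $p$ and $p'$ has period $\gcd(p,p')$. Applied to $v$, this shows that $|u|$ divides $p$. So the whole segment has period $|u|$, and both $gu$ and $gu^{-1}$ lie in $A_v$.

In particular, the progressions start in at most $\sigma$ of the $m$-classes. As $A_v$ meets at least $\ell/(2m^2q)>\sigma$ classes, we conclude that $d(u)\leq m$, and that some progression $\Pi$ has at least
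$$\ell/(2m^2q\sigma)=\ell/(32m^{14})$$
points. We may assume that $\Pi$ is one of our representatives.

\medskip
\noindent\emph{Step 4. Extracting a bundle.}
Choose $I$ with $|I|=d(u)$ and $\mu_u(I)\neq0$, and put $t(g)=\mu_g(I)/\mu_u(I)$. Then $\deg t\leq m$, and $t(gu)=t(g)+1$ for all $g\in F$. The set $\Theta$ of values of $t$ at irregular vertices has at most $\sigma$ elements.

The points of $\Pi$ lie in distinct $m$-classes, so $\dim\spn{\Pi}\geq N>4m|v|$. By \eqref{context}, some polynomial $P$ of degree at most $a$ vanishes on $A_z\setminus A_v$ but not on all of $\Pi$. Put
$$\Lambda=\lceil\sqrt\ell\,\rceil,\qquad Q=P\prod_{\theta\in\Theta}\prod_{e=0}^{\Lambda-1}(t-\theta-e),\qquad D=a+m\sigma\Lambda.$$
Then $\deg Q\leq D\leq4m^{11}\sqrt\ell$, and $Q$ is constant on $a$-classes. It vanishes on $A_z\setminus A_v$ and on every progression with at most $\Lambda$ points.

For each $g$, the binomial expansion of $M(u)^e$ shows that $Q(gu^e)$ is an ordinary polynomial in $e$, of degree at most $D$. Along $\Pi$ this polynomial is nonzero, and $|\Pi|>D$ because $\ell\geq m^{60}$. Hence $\nu=Q\nu_z$ is a nonzero element of $\Q F$, of order at least $n-1-D$.

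Consider $\nu'=\nu\,(u-1)^{D+1}$, whose order is at least that of $\nu$. The $(D+1)$st difference of a polynomial of degree at most $D$ is zero. So a progression $g,\ldots,gu^e$ contributes to $\nu'$ only at points $gu^l$ with $0\leq l\leq D$ or $e<l\leq e+D+1$. As its ends are irregular, all values of $t$ on the support of $\nu'$ lie in $\Theta+\{0,\ldots,D+1\}$.

Let $\tau$ be the largest value of $t$ on the support of $\nu$, and let $\nu_\tau$ be the part of $\nu$ where $t=\tau$. The part of $\nu'$ where $t=\tau+D+1$ is exactly $\nu_\tau u^{D+1}$. It can be singled out by a polynomial in $t$ of degree at most $\sigma(D+2)$. Thus
$$\ord\nu_\tau\geq n-1-D-m\sigma(D+2).$$

The support of $\nu_\tau$ meets each progression at most once, and meets only progressions with more than $\Lambda$ points. So it has at most $\ell/\Lambda\leq\Lambda$ points. By Lemma \ref{product}, we can restrict $\nu_\tau$ to a single $a$-class while losing at most $a\Lambda$ in order. Since $Q$ is constant on that class, the result is a nonzero multiple of a bundle of level $a\geq m$. The total loss is at most
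$$1+D+m\sigma(D+2)+a\Lambda\leq4m\sigma D\leq16m^{22}\sqrt\ell\leq\ell/m,$$
which completes the proof.
\end{proof}

Theorem \ref{mainthm} holds in every free group of finite rank $r$, with the constant divided by $2r+1$. To see this, embed the group in $F$ by sending its $i$th generator to $x^iyx^{-i}$.

Returning to links, recall that a self $C_k$-move is surgery on a simple tree clasper of degree $k$ whose leaves all meet the same component. Fleming and Yasuhara \cite[Theorem 2.1]{fy} proved that such moves preserve every Milnor invariant in which no index occurs more than $k$ times.

\begin{cor}
There is a constant $c$ with the following property. Let $O_1\cup O_2$ be an unlink bounding disjoint disks. Let $K$ be a knot that is not null-homotopic in the complement of $O_1\cup O_2$ and meets the disks transversely in $\ell\geq2$ points. Then $K\cup O_1\cup O_2$ is not self $C_k$-equivalent to the unlink for any $k\geq c\,\ell/(\log\ell)^{1/1250}$.
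\end{cor}

\begin{proof}
The knot $K$ reads a nontrivial word $w$ of length at most $\ell$. By Theorem \ref{mainthm}, its depth $n$ is $O(\ell/(\log\ell)^{1/1250})$. If all Milnor invariants of the link of length at most $n$ vanish, then the integers $\mu_w(I)$ with $|I|=n$ are Milnor invariants of length $n+1$ with no indeterminacy, and one of them is nonzero. So in any case the link has a nonzero invariant of length at most $n+1$. This invariant is preserved by self $C_k$-moves for $k\geq n+1$.
\end{proof}

Our argument gains a constant factor each time the depth is raised to a fixed power, and this is why it yields only a power of the logarithm. A gain each time the depth is multiplied by a constant would give $\alpha(n)\geq n^{1+\varepsilon}$ for some $\varepsilon>0$ and all large $n$. We do not know whether such a bound holds, nor whether Elkasapy's exponent is optimal.

\end{document}
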